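\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\Capa}{\mathsf{C}_{\chi^2}(\calP)}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Pers}{\mathrm{Pers}}
\newcommand{\Tr}{\operatorname{Tr}}
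\newcommand{\Var}{\mathrm{Var}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}

\begin{document}
\title{A log-determinant characterization of the\\ mean-field error of permutation mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $\chi^2$ divergence between a permutation mixture and its i.i.d.\ approximation, in every dimension and for arbitrary components. The quantity $\log(1+\chi^2)$ is within universal constant factors of an explicit convex log-determinant program, and it equals half the value of this program up to an error of the order of the squared Frobenius norm of the centered channel overlap matrix. As a consequence, we remove the $\log\log$ factor from the dimension-independent bound of Liang and Han, replace the channel capacity there by a smaller quantity, and show that the resulting geometric bound is optimal. We also close the logarithmic gaps for the normal variance and multivariate normal mean families, and find the leading constant for the univariate normal mean family.
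\end{abstract}

\tableofcontents

\section{Introduction}
Shuffling independent observations makes them dependent, but when the observations are noisy this dependence can be very weak. Quantifying it is a mean-field approximation problem, with applications to de Finetti theorems, permutation channels and compound decisions \cite{HNW24,LH25}. The objects involved are the following.

\begin{definition}[Permutation mixture and channel overlap matrix \cite{HNW24}]
For probability measures $P_1,\dots,P_n$ on a common space, with average $\overline P$, let
\[
\bP_n=\frac1{n!}\sum_{\pi\in S_n}\bigotimes_{i=1}^nP_{\pi(i)},\qquad \bQ_n=\overline P^{\otimes n},\qquad A_{ij}=\frac1n\int\frac{\rmd P_i\,\rmd P_j}{\rmd\overline P}.
\]
For a class $\calP$, let $\chi^2(\calP,n)$ be the supremum of $\chi^2(\bP_m\|\bQ_m)$ over $m\le n$ and $P_1,\dots,P_m\in\calP$, and let $\chi^2(\calP)=\sup_n\chi^2(\calP,n)$.
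\end{definition}

By \cite[Lemmas 5.1 and 5.2]{HNW24}, the matrix $A$ is doubly stochastic and positive semidefinite (PSD), with eigenvalues $1=\lambda_1\ge\dots\ge\lambda_n\ge0$, and
\begin{equation}\label{eq:perm}
1+\chi^2(\bP_n\|\bQ_n)=R(A):=\frac{n^n}{n!}\Perm(A).
\end{equation}
Two parameters of $\calP$ have been used to bound this quantity. The $\chi^2$ capacity $\Capa$ is the supremum of $\bE_{P\sim\rho}\,\chi^2(P\|\bE_{P'\sim\rho}P')$ over priors $\rho$ on $\calP$; it satisfies $\sum_{a\ge2}\lambda_a\le\Capa$. The R\'enyi partition diameter $\sfD_k(\calP)$ is the infimum of all $r$ such that $\calP$ splits into $k$ parts, within each of which $D_{1/2}(P,Q):=-2\log\int\sqrt{\rmd P\,\rmd Q}$ is at most $r$. The main theorem of Liang and Han \cite[Theorem 1.3]{LH25} states that
\begin{equation}\label{eq:LH}
\log(1+\chi^2(\calP))\lesssim\sum_{k=1}^{\lfloor\Capa\rfloor+1}\sfD_k(\calP)+(\Capa+1)\log(e\vee\log\Capa).
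\end{equation}
It is derived from the estimate $R(A)\le\prod_{a\ge2}(1-\lambda_a)^{-1}$ of \cite{HNW24}. More recently, Han and Niles-Weed \cite[Corollary 1.3]{HNW26} proved
\begin{equation}\label{eq:HNW}
\chi^2(\bP_n\|\bQ_n)\le\sum_{k=2}^n\min\Big\{24\,h_k(\lambda_2,\dots,\lambda_n),\ (8e^2)^k\Big(\sum_{a\ge2}\lambda_a^2\Big)^{k/2}\Big\},
\end{equation}
where $h_k$ is the complete homogeneous symmetric polynomial. In the other direction, \cite[Theorem 1.5]{LH25} shows that every overlap matrix generated from $\calP$ satisfies
\begin{equation}\label{eq:LHlower}
1+\chi^2(\calP)\ge\prod_{a\ge2}(1-\lambda_a^2)^{-1/2}.
\end{equation}

These results leave three gaps. First, the upper bounds do not match \eqref{eq:LHlower}: unless $\sum_{a\ge2}\lambda_a^2$ is below a small constant, they need control of $\sum_{a\ge2}\lambda_a$, which can be arbitrarily larger. Second, \eqref{eq:LHlower} is obtained by sending the dimension to infinity, and no matching lower bound is available for a given $n$. Third, \eqref{eq:LH} loses logarithmic factors for basic Gaussian families, and \cite[Section 4]{LH25} conjectures that it can be improved. We close all three.

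\subsection{Notation}
Logarithms are natural. The letters $c,C$ denote positive universal constants that may change between occurrences, and $\lesssim,\gtrsim,\asymp$ hide such constants. We write $\one$ for the all-ones vector, $\preceq$ for the Loewner order, and $\|\cdot\|$ for the Euclidean or operator norm. The law $\CN(0,M)$ is the circularly symmetric complex normal with $\bE[ww^*]=M$. Differential entropy and mutual information are $h(\cdot)$ and $I(\cdot\,;\cdot)$. Numbered results of \cite{LH25} refer to its revised version.

\subsection{Main results}
\paragraph{A characterization of every instance} Our results are expressed through three functionals.

\begin{definition}[Quantities of $A$]
With $B=A-\frac1n\one\one^\top$, let
\begin{gather*}
\sfH(A)=\Tr B^2=\sum_{a\ge2}\lambda_a^2,\qquad \sfL(A)=-\log\det(I-B^2)=\sum_{a\ge2}\log\frac1{1-\lambda_a^2},\\
\sfV(A)=\min_{T\succeq0\ \text{\rm diagonal}}\big\{\Tr T-\log\det(I-B^2+BTB)\big\}.
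\end{gather*}
We write $\sfH(\calP)$ and $\sfL(\calP)$ for the suprema over all overlap matrices generated from $\calP$.
\end{definition}

The program defining $\sfV$ is convex, and $\sfH\le\sfV\le\sfL$ by Lemma~\ref{lem:kkt}. The matrix $T$ truncates the contribution of eigenvalues near $1$, at a level that depends on how spread out their eigenvectors are.

\begin{thm}[Instance-wise characterization]\label{thm:main}
For every $n$ and all $P_1,\dots,P_n$,
\[
\Big|\log\big(1+\chi^2(\bP_n\|\bQ_n)\big)-\frac12\sfV(A)\Big|\le C\,\sfH(A),\qquad \log\big(1+\chi^2(\bP_n\|\bQ_n)\big)\ge\frac{\sfH(A)}{10}.
\]
In particular, $\log(1+\chi^2(\bP_n\|\bQ_n))\asymp\sfV(A)$.
\end{thm}

The proof applies to $R(A)$ for every PSD doubly stochastic matrix. No function of $n$ and the eigenvalues could play the role of $\sfV$. Indeed, let each $P_i$ be one of two point masses, with both present. The spectrum is always $(1,1,0,\dots,0)$, but $R(A)\asymp\sqrt n$ for an even split and $R(A)\le e$ for the split $(1,n-1)$.

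To compare with earlier bounds, take $P_i=(1-\varepsilon)\delta_0+\varepsilon\delta_i$ with $\varepsilon^2=2/(n-1)$. Then $\lambda_2=\dots=\lambda_n=\varepsilon$, and Theorem~\ref{thm:main} gives $\chi^2(\bP_n\|\bQ_n)=\Theta(1)$ as $n\to\infty$. The right sides of \eqref{eq:LH} and \eqref{eq:HNW} both diverge.

\paragraph{Dimension-independent bounds} Since $\sfV\le\sfL$, Theorem~\ref{thm:main} immediately shows that the lower bound \eqref{eq:LHlower} is tight for every class.

\begin{corollary}[Spectral characterization]\label{cor:class}
For every class $\calP$,
\[
\tfrac12\sfL(\calP)\le\log(1+\chi^2(\calP))\le\tfrac12\sfL(\calP)+C\,\sfH(\calP).
\]
In particular, $\log(1+\chi^2(\calP))\asymp\sfL(\calP)$.
\end{corollary}

In terms of partition diameters, we obtain the following improvement of \eqref{eq:LH} and of its finite-dimensional version \cite[Theorem 1.7]{LH25}.

\begin{thm}[Geometric upper bound]\label{thm:geo}
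Suppose $\sfH(\calP)<\infty$, and let $k_\star=\lfloor\sfH(\calP)\rfloor+1$. Then
\begin{align*}
\log(1+\chi^2(\calP))&\le\frac12\sum_{k=1}^{k_\star}\sfD_k(\calP)+C\,\sfH(\calP),\\
\log(1+\chi^2(\calP,n))&\le\frac12\sum_{k=1}^{k_\star\wedge n}\min\Big\{\sfD_k(\calP),\log\frac nk\Big\}+C\,\sfH(\calP).
\end{align*}
\end{thm}

The $\log\log$ factor has disappeared, the capacity is replaced by $\sfH(\calP)\le\Capa$, and the truncation level drops from $\log n$ to $\log(n/k)$. The term $\sfH(\calP)$ is necessary for every class, by Theorem~\ref{thm:main}. The sum is necessary for every profile of diameters, in the following sense.

\begin{proposition}[Optimality]\label{prop:opt}
For any $d_1\ge\dots\ge d_m\ge4$ there is a class $\calP$ of $m+1$ distributions with $\Capa\le m$, $\sfD_k(\calP)\le d_k$ for $k\le m$, and $\log(1+\chi^2(\calP))\ge\frac18\sum_{k=1}^md_k$.
\end{proposition}

Taking $d_k\asymp m/k$ shows that the logarithm produced by a harmonic sum of diameters, discussed in \cite[Section 4]{LH25}, cannot be removed in general. It can be removed for the Gaussian families in which it arose, by an argument that uses more of their structure.

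\begin{corollary}\label{cor:ex}
Let $\mu\ge1$ and $M\ge1$.
\begin{enumerate}
\item For $\calP=\{\calN(0,\sigma^2):|\log\sigma|\le M\}$, we have $\log(1+\chi^2(\calP))\asymp M$.
\item For $\calP=\{\calN(\theta,I_d):\|\theta\|\le\mu\}$ with $d\ge2$, we have $\log(1+\chi^2(\calP))=\Theta_d(\mu^d)$.
\item For $\calP=\{\calN(\theta,1):|\theta|\le\mu\}$, we have $\log(1+\chi^2(\calP))=\mu^2/4+O(\mu)$. Moreover, for all $n\ge2$,
\[
\log(1+\chi^2(\calP,n))\asymp\min\big\{\mu^2,\ \mu\sqrt{\log(e+n/\mu)},\ n\big\}.
\]
\end{enumerate}
\end{corollary}

The previous upper bounds \cite[Corollary 1.6]{LH25} were $O(M\log M)$ in part 1, and in part 2 they were $O(\mu^2\log\mu)$ for $d=2$ and $O_d(\mu^d\log\log\mu)$ for $d\ge3$. In part 3, the order $\mu^2$ was known without the constant, and the finite-$n$ rate was known for $\mu\le n^{0.99}$.

\subsection{Related work}
The study of $\chi^2(\calP)$ for general classes begins with \cite{HNW24}; see \cite[Section 1.3]{LH25} for earlier special cases. We use the complex Gaussian representation of $R(A)$ and the spectral gap argument of \cite{HNW24}. The latter, applied separately in each part of a partition, replaces the higher-order Cheeger inequality \cite{LOT14} that causes the $\log\log$ factor in \eqref{eq:LH}. When $\sfH(A)$ is below a small constant, the bound $\chi^2=O(\sfH(A))$ already follows from \eqref{eq:HNW}.

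The approximation $R(A)\approx\det(I-B^2)^{-1/2}$ goes back to McCullagh \cite{McC14}. His result and the recent versions \cite{DW26,Li26} are asymptotic. They give relative error $o(1)$, under size conditions on the entries or line norms of $B$ that we do not impose. For general PSD matrices, convex determinantal relaxations approximate the permanent within a factor $e^{O(n)}$ \cite{AGOS17}, and Anari and Ebrahimnejad \cite{AE26} obtained the optimal such factor by an entropy argument for the Wick integral. Our diagonal rescaling and our use of the Gibbs variational principle follow these works in spirit; the error in Theorem~\ref{thm:main} is governed by $\sfH(A)$ in place of $n$.

The decoupling in our upper bound is a variant of the semigroup method for Brascamp--Lieb and Gaussian H\"older inequalities \cite{BCCT08,CDP15}, which was applied to a different permanent inequality in \cite{CLL06}. For the bivariate normal family, we count level curves through their total curvature. This idea belongs to the theory of Kronrod's variation \cite{Kro50}; see also \cite{PS07}.

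\subsection{Organization}
Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:geo} relates the spectrum of $A$ to the geometry of $\calP$ and proves Theorem~\ref{thm:geo}. Section~\ref{sec:disc} lists remaining questions, and the appendix proves Proposition~\ref{prop:opt} and Corollary~\ref{cor:ex}.

\section{Sharp bounds for permutation mixtures}\label{sec:main}
Call a real symmetric matrix $A$ \emph{admissible} if $0\preceq A\preceq I$ and $A\one=\one$. The definitions of $R,B,\sfH,\sfL,\sfV$ extend to such matrices. In this section we abbreviate
\[
K=I-B^2,\qquad H=\sfH(A),\qquad \beta=\Tr A^2=1+H\le n.
\]

\subsection{Preliminaries}
Wick's formula states that $\Perm(M)=\bE\prod_i|w_i|^2$ for $w\sim\CN(0,M)$. For admissible $A$, write $w=z\one/\sqrt n+u$ with independent $z\sim\CN(0,1)$ and $u\sim\CN(0,B)$. The powers of $z$ are orthogonal with $\bE|z|^{2k}=k!$, so as in \cite{HNW24},
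\begin{equation}\label{eq:expand}
R(A)=\sum_{k=0}^n\frac{n^k(n-k)!}{n!}\,\bE|e_k(u)|^2,
\end{equation}
where $e_k$ is the elementary symmetric polynomial. Here $e_1(u)=0$ because $B\one=0$. We also need the optimality conditions for $\sfV$.

\begin{lemma}\label{lem:kkt}
For admissible $A$, the minimum defining $\sfV(A)$ is attained at some $T$, and $\Sigma=(K+BTB)^{-1}$ satisfies
\[
(B\Sigma B)_{ii}\le1,\qquad T\preceq I,\qquad \Tr(\Sigma BTB)=\Tr T\le H,\qquad K^{1/2}\Sigma K^{1/2}\preceq I,\qquad \Sigma\one=\one.
\]
Moreover, $0\le\sfV(A)-\log\det\Sigma\le H$ and $H\le\sfV(A)\le\sfL(A)$.
\end{lemma}
\begin{proof}
The objective is lower semicontinuous, coercive, and finite at $T=I$, so a minimizer exists. The derivative in $T_{ii}$ shows that $(B\Sigma B)_{ii}\le1$, with equality when $T_{ii}>0$. Hence $\Tr(\Sigma BTB)=\Tr T$.

From $K\preceq\Sigma^{-1}$ we get $K^{1/2}\Sigma K^{1/2}\preceq I$. From $BTB\preceq\Sigma^{-1}$ we get $T^{1/2}B\Sigma BT^{1/2}\preceq I$, whose diagonal reads $T_{ii}\le1$. Therefore $\Sigma\succeq I$, and $\Tr T=n-\Tr(\Sigma K)\le n-\Tr K=H$. The identities $\Sigma\one=\one$ and $\sfV=\Tr T+\log\det\Sigma$ hold by definition.

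Finally, $-\log\det(I-X)\ge\Tr X$ gives $\sfV\ge H+\sum_iT_{ii}(1-(B^2)_{ii})\ge H$, and the choice $T=0$ gives $\sfV\le\sfL$.
\end{proof}

For the rest of this section, $T$ and $\Sigma$ are as in Lemma~\ref{lem:kkt}.

\subsection{Upper bound via heat flow}
The key ingredient is an inequality for arbitrary PSD contractions.

\begin{lemma}\label{lem:key}
If $M\in\bR^{n\times n}$ is PSD and $\|M\|<1$, then
\[
\log\Perm(M)\le-n-\tfrac12\log\det(I-M^2)+365\Tr M^2.
\]
\end{lemma}

We first deduce that every admissible $A$ satisfies
\begin{equation}\label{eq:upper}
\log R(A)\le\tfrac12\sfV(A)+C\beta.
\end{equation}
Let $T'=\frac14(T+\frac{2\beta}nI)$, $D=I-T'$ and $M=D^{1/2}AD^{1/2}$. Since $0\prec T'\preceq\frac34I$, we have $\|M\|<1$, $\Tr M^2\le\beta$, and $-\log\det D\le2\Tr T'\le\frac32\beta$. Also $M^2\preceq D^{1/2}A^2D^{1/2}$, and the latter matrix has the same spectrum as $ADA$. As $\Perm(A)=\Perm(M)/\det D$, Lemma~\ref{lem:key} yields
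\begin{equation}\label{eq:scaled}
\log\Perm(A)\le-n-\tfrac12\log\det(I-A^2+AT'A)+C\beta.
\end{equation}

To estimate the determinant, write $x=\alpha\one/\sqrt n+y$ with $y\perp\one$, and let $b=By$. Then $x^\top(I-A^2)x=y^\top Ky$. Using $b\perp\one$, the inequality $(s+t)^2\ge s^2/2-t^2$, and $\Tr T\le\beta$, we have
\[
4x^\top AT'Ax=\sum_iT_{ii}\Big(b_i+\frac\alpha{\sqrt n}\Big)^2+\frac{2\beta}n(\alpha^2+\|b\|^2)\ge\frac12b^\top Tb+\frac{\alpha^2}n.
\]
The matrix $Y=\Sigma^{1/2}BTB\Sigma^{1/2}$ satisfies $0\preceq Y\preceq I$ and $\Tr Y\le H$. Since $1-\frac78t\ge8^{-t}$ on $[0,1]$,
\[
\det(I-A^2+AT'A)\ge\frac{\det(K+\frac18BTB)}{4n}=\frac{\det(I-\frac78Y)}{4n\det\Sigma}\ge\frac{8^{-H}}{4n\det\Sigma}.
\]
Inserting this in \eqref{eq:scaled} and using $n!\ge\sqrt{2\pi n}(n/e)^n$ proves \eqref{eq:upper}.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We shrink the covariance in Wick's formula from $M$ to $0$, which reduces the claim to one differential inequality per coordinate. We then solve that inequality in two stages. A logarithmic solution handles the small eigenvalues, and a square-root solution produces the constant $\frac12$ for the large ones.

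Let $\Pi_t$ be the spectral projector of $M$ onto $(t,\infty)$. The function $p_i(t)=(\Pi_t)_{ii}$ is a nonincreasing step function with values in $[0,1]$. Put
\[
\tau_i=\int_0^12tp_i(t)\,\rmd t=(M^2)_{ii}.
\]
If some $\tau_i=0$, then $\Perm(M)=0$, so we assume that all $\tau_i>0$. Let $w(t)\sim\CN(0,\int_t^1\Pi_r\,\rmd r)$, so that $w(0)\sim\CN(0,M)$ and $w(1)=0$.

Suppose that on some time interval the functions $g_i(t,x)$, $x\ge0$, satisfy
\begin{equation}\label{eq:pde}
\partial_tg\ge x(\partial_xg)^2+p(t)\,(\partial_xg+x\,\partial_x^2g),\qquad (g,p)=(g_i,p_i).
\end{equation}
Let $G(t,w)=\exp\sum_ig_i(t,x_i)$ with $x_i=|w_i|^2$, and put $a_i=\overline{w_i}\,\partial_xg_i$. Away from the jumps of $\Pi_t$, the heat equation gives
\begin{align*}
\frac{\rmd}{\rmd t}\bE\,G(t,w(t))&=\bE\Big[\partial_tG-\sum_{i,j}(\Pi_t)_{ij}\partial_{w_i}\partial_{\overline{w_j}}G\Big]\\
&=\bE\Big[G\cdot\Big(\sum_i\big(\partial_tg_i-p_i(\partial_xg_i+x_i\partial_x^2g_i)\big)-a^*\Pi_ta\Big)\Big]\ge0,
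\end{align*}
because $a^*\Pi_ta\le\sum_ix_i(\partial_xg_i)^2$. In the two cases below, $G$ is smooth in $w$ and piecewise $C^1$ in $t$, with derivatives of at most exponential growth, which justifies the differentiation. We now drop the index $i$ and set $t_0=1/10$.

\emph{First stage: $0\le t\le t_0$.} Let $g=\log(x+\delta(t))+\gamma(t)$, where $\delta(0)=\gamma(0)=0$ and
\[
\delta'=1-\frac{2(1-p)\delta}{1-t},\qquad \gamma'=\frac{(1-p)\delta}{(1-t)^2}.
\]
Then $G(0,w)=\prod_i|w_i|^2$, and $\delta>0$ for $t>0$. With $y=1/(x+\delta)$, the right side of \eqref{eq:pde} equals $y-(1-p)\delta y^2$. The left side exceeds it by $(1-p)\delta\,(y-\frac1{1-t})^2\ge0$, so \eqref{eq:pde} holds.

The difference $\Delta=\delta-t(1-t)$ solves $\Delta'=2tp-2(1-p)\Delta/(1-t)$ with $\Delta(0)=0$. Hence $0\le\Delta\le\tau$, and $\gamma(t_0)\le-t_0-\log(1-t_0)+\tau/9$. It follows that
\begin{equation}\label{eq:stage1}
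g(t_0,x)\le\log\Big(\frac x{1-t_0}+t_0\Big)-t_0+12\tau\le2\sqrt x-2+t_0+12\tau.
\end{equation}
For the last step, put $v=\sqrt x-(1-t_0)\ge-1$, so that the argument of the logarithm is $1+2v+\frac{10}9v^2$. This is at most $e^{2v}$, because $(e^{2v}-1-2v)/v^2$ is increasing and equals $1+e^{-2}>\frac{10}9$ at $v=-1$.

\emph{Second stage: $t_0\le t\le1$.} Here $p(t)\le\tau/t_0^2=:q$. Define
\[
s(t)=1-t+2q,\qquad \eta(t)=\frac q{2s(t_0)}+\int_{t_0}^t\frac{p(r)}{2s(r)^2}\,\rmd r,\qquad \epsilon=s^2\eta>0.
\]
Since $p$ is nonincreasing and $(1/s)'=1/s^2$,
\begin{equation}\label{eq:eta}
\frac p{2s}\le\eta\le\frac q{2s}\le\frac14.
\end{equation}
Let $\widetilde g=2\sqrt{x+\epsilon(t)}+\widetilde\gamma(t)$, where $\widetilde\gamma(t_0)=-2+t_0+12\tau$ and $\widetilde\gamma'=1+\eta+2\eta^{3/2}$. By \eqref{eq:stage1}, $\widetilde g(t_0,\cdot)\ge g(t_0,\cdot)$.

With $y=(x+\epsilon)^{-1/2}$, the right side of \eqref{eq:pde} for $\widetilde g$ is $1-\epsilon y^2+\frac p2(y+\epsilon y^3)$, and the left side is $\epsilon'y+\widetilde\gamma'$. As $\epsilon'=p/2-2s\eta$, the inequality to be checked is
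\[
\eta+2\eta^{3/2}\ge2\eta\,sy-\eta\,(sy)^2\Big(1-\frac{py}2\Big).
\]
By \eqref{eq:eta}, $py/2\le p/(2s\sqrt\eta)\le\sqrt\eta\le\frac12$. Maximizing over $sy$ then bounds the right side by $\eta/(1-\sqrt\eta)\le\eta+2\eta^{3/2}$, as required.

It remains to evaluate $\widetilde g(1,0)$. By \eqref{eq:eta} and Fubini's theorem,
\[
2\sqrt{\epsilon(1)}\le2q,\qquad \int_{t_0}^1\eta\le\frac q2+\int_{t_0}^1\frac{p(t)}{2(1-t)}\,\rmd t,\qquad 2\int_{t_0}^1\eta^{3/2}\le2\int_{2q}^\infty\Big(\frac q{2s}\Big)^{3/2}\rmd s=q.
\]
Since $q=100\tau$, and $\frac1{1-t}\le\frac{2t}{1-t^2}+10t$ for $t\ge t_0$,
\[
\widetilde g(1,0)\le-1+362\tau+\int_{t_0}^1\frac{p(t)}{2(1-t)}\,\rmd t\le-1+365\tau+\int_0^1\frac{t\,p(t)}{1-t^2}\,\rmd t.
\]
The two stages together give $\log\Perm(M)\le\sum_i\widetilde g_i(1,0)$. Finally, $\sum_ip_i(t)$ counts the eigenvalues of $M$ above $t$, so the last integrals sum to $-\frac12\log\det(I-M^2)$.
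\end{proof}

\subsection{Lower bounds via random Gaussian shifts}
Both lower bounds follow from one variational inequality, applied to different shifts.

\begin{lemma}\label{lem:gibbs}
Let $M$ be PSD, $x\in\mathbb C^n$ and $Z\sim\CN(0,I)$. For every square-integrable random vector $m$ independent of $Z$,
\[
\log\bE\prod_i|x_i+(M^{1/2}Z)_i|^2\ge\sum_i\bE\log|x_i+(M^{1/2}m)_i|^2-\bE\|m\|^2+I(m;m+Z).
\]
\end{lemma}
\begin{proof}
Apply the Donsker--Varadhan inequality with the law of $m+Z$, whose Kullback--Leibler divergence from the law of $Z$ is $\bE\|m\|^2-I(m;m+Z)$. Then condition on $m$, and use that $\bE\log|a+u|\ge\log|a|$ for circularly symmetric $u$, by Jensen's formula.
\end{proof}

We first show that
\begin{equation}\label{eq:lowerH}
\log R(A)\ge H/10.
\end{equation}
The coefficients in \eqref{eq:expand} are at least $1$, and the $e_k(u)$ are orthogonal by circular symmetry. Hence $R(A)\ge\bE\prod_i|1+u_i|^2$. Apply Lemma~\ref{lem:gibbs} with $M=B$, $x=\one$, and $m=\rmi\xi$ for a real vector $\xi\sim\calN(0,B/5)$. The variances $v_i=(B^2)_{ii}/5$ of the coordinates of $B^{1/2}\xi$ satisfy $\sum_iv_i=H/5$ and $\sum_iv_i^2\le H/25$. Using $\log(1+t)\ge t-t^2/2$ for $t\ge0$ twice,
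\[
\log R(A)\ge\sum_i\Big(v_i-\frac32v_i^2\Big)-\frac{\Tr B}5+\frac12\log\det\Big(I+\frac25B\Big)\ge\frac H5-\frac{3H}{50}-\frac H{25}=\frac H{10}.
\]

The second lower bound is the only place where we use that $A$ has nonnegative entries.

\begin{lemma}\label{lem:lower}
If $A$ is PSD and doubly stochastic, then $\log R(A)\ge\frac12\sfV(A)-C\beta$.
\end{lemma}
\begin{proof}
We construct a shift from unit complex numbers whose phases are driven by a Gaussian vector. Let $\Sigma_+=\Sigma+\frac{n-1}n\one\one^\top$, so that $\det\Sigma_+=n\det\Sigma$. Take $\xi\sim\calN(0,\Sigma_+)$ and define
\[
\phi=A\xi,\qquad s_j=e^{\rmi\arctan\phi_j}=\frac{1+\rmi\phi_j}{\sqrt{1+\phi_j^2}},\qquad m=A^{1/2}s.
\]
The covariance of $\phi$ is $B\Sigma B+\one\one^\top$. By Lemma~\ref{lem:kkt},
\begin{equation}\label{eq:phi}
\bE\phi_j^2\le2,\qquad \bE[\phi^\top(I-A^2)\phi]=\Tr(BK^{1/2}\Sigma K^{1/2}B)\le H.
\end{equation}
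Since $\|m\|^2\le n$, Lemma~\ref{lem:gibbs} with $M=A$ and $x=0$ gives
\begin{equation}\label{eq:three}
\log\Perm(A)\ge-n+\sum_i\bE\log|(As)_i|^2+I(m;m+Z).
\end{equation}

For the sum in \eqref{eq:three}, let $Q_i=\frac12\sum_{j,k}A_{ij}A_{ik}(\phi_j-\phi_k)^2$ and $Y_i=\sum_jA_{ij}\phi_j^2$. Each row of $A$ is a probability vector and $|s_j-s_k|\le|\phi_j-\phi_k|$, so $1-|(As)_i|^2\le Q_i$. Taking real parts and using Jensen's inequality gives $|(As)_i|^2\ge1/(1+Y_i)$. As $-\log t\le(1-t)/t$, we obtain
\[
-\log|(As)_i|^2\le Q_i(1+Y_i).
\]
Both $Q_i$ and $Y_i$ are nonnegative combinations of squares of centered jointly Gaussian variables, so $\bE[Q_iY_i]\le3\,\bE Q_i\,\bE Y_i\le6\,\bE Q_i$. Since $\sum_iQ_i=\phi^\top(I-A^2)\phi$, \eqref{eq:phi} shows that the sum in \eqref{eq:three} is at least $-7H$.

For the mutual information, choose an orthonormal eigenbasis $[U,U_2]$ of $A$ such that the $k$ columns of $U$ correspond to the eigenvalues above $\frac12$. Then $k\le4\beta$. Write $AU=U\Gamma$, $\xi_1=U^\top\xi$ and $\xi_2=U_2^\top\xi$. With $f(t)=t/\sqrt{1+t^2}$ applied entrywise,
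\[
\zeta:=U^\top\mathrm{Im}\,m=\Gamma^{1/2}U^\top f(U\Gamma\xi_1+AU_2\xi_2).
\]
For fixed $\xi_2$, the map $\xi_1\mapsto\zeta$ is injective, because $y\mapsto U^\top f(Uy+b)$ is the gradient of a strictly convex function. Its Jacobian determinant is $(\det\Gamma)^{3/2}\det(U^\top\diag(f'(\phi))U)$. Jensen's inequality, applied to each eigenvalue of the last matrix, gives
\[
\log\det\big(U^\top\diag(f'(\phi))U\big)\ge\sum_j(UU^\top)_{jj}\log f'(\phi_j).
\]
Moreover, $\bE\log f'(\phi_j)=-\frac32\bE\log(1+\phi_j^2)\ge-\frac32\log3$. Therefore $h(\zeta|\xi_2)\ge h(\xi_1|\xi_2)-\frac32k\log6$, and
\begin{align*}
I(m;m+Z)&\overset{\rm(a)}\ge I(\xi_1;\zeta+U^\top\mathrm{Im}\,Z\mid\xi_2)\overset{\rm(b)}\ge h(\zeta|\xi_2)-\frac k2\log(\pi e)\\
&\ge\frac12\log\frac{\det\Sigma_+}{\det\mathrm{Cov}(\xi_2)}-Ck\overset{\rm(c)}\ge\frac12\log(n\det\Sigma)-C\beta.
\end{align*}
Here (a) uses $I(m;m+Z)=I(\xi;m+Z)$, the chain rule and data processing, and (b) holds because independent noise does not decrease entropy. For (c), note that $U_2^\top\one=0$, so Lemma~\ref{lem:kkt} gives $\mathrm{Cov}(\xi_2)=U_2^\top\Sigma U_2\preceq(U_2^\top KU_2)^{-1}$, whose log-determinant is at most $\frac43H$.

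The lemma now follows from \eqref{eq:three}, Lemma~\ref{lem:kkt}, and $n!\le e\sqrt n(n/e)^n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The second claim is \eqref{eq:lowerH}. If $H\ge\frac14$, then $\beta\le5H$, and the first claim follows from \eqref{eq:upper} and Lemma~\ref{lem:lower}. If $H=0$, then $R(A)=1$ and $\sfV(A)=0$.

If $0<H<\frac14$, consider the admissible matrix $\widetilde A=\frac1n\one\one^\top+B/(2\sqrt H)$. It has $\sfH(\widetilde A)=\frac14$ and $\sfV(\widetilde A)\le\sfL(\widetilde A)\le\frac13$, so $R(\widetilde A)\le C$ by \eqref{eq:upper}. The $k$-th term of \eqref{eq:expand} is nonnegative and homogeneous of degree $k$ in $B$, and it vanishes for $k=1$. Thus
\[
0\le R(A)-1\le4H\,(R(\widetilde A)-1)\le CH.
\]
Since also $\sfV(A)\le\sfL(A)\le\frac43H$, the first claim holds in this case too.

Finally, the two claims and $H\le\sfV(A)$ give $\log R(A)\asymp\sfV(A)$. \qed

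\section{From the spectrum to information geometry}\label{sec:geo}
Let $\iota$ be uniform on $[n]=\{1,\dots,n\}$, and let $X\sim P_\iota$ given $\iota$. We identify $f\in\bR^n$ with the random variable $f_\iota$, and define
\[
\calE(f)=\bE\,\Var(f|X)=\frac1nf^\top(I-A)f=\frac1{2n}\sum_{i,j}A_{ij}(f_i-f_j)^2.
\]
By the Courant--Fischer theorem, if $\calE(f)\ge\alpha\,\bE f^2$ on a subspace of codimension at most $a-1$, then $1-\lambda_a\ge\alpha$.

\subsection{Partition diameters via conditioning}
The following bound sharpens \cite[Lemma 2.1]{LH25}, which gives $1-\lambda_{10k}\gtrsim e^{-2\sfD_k(\calP)}/\log(5k)$. The case $k=1$ is in \cite[Lemma 5.2]{HNW24}.

\begin{lemma}\label{lem:gap}
For $P_1,\dots,P_n\in\calP$ and $1\le k<n$, we have $1-\lambda_{k+1}\ge e^{-\sfD_k(\calP)}$.
\end{lemma}
\begin{proof}
Fix $r>\sfD_k(\calP)$, and split $[n]$ into at most $k$ cells $S$ within which $D_{1/2}(P_i,P_j)\le r$. Let $A^S$ be the overlap matrix of $(P_i)_{i\in S}$. By Cauchy--Schwarz, $A^S_{ij}\ge(\int\sqrt{\rmd P_i\,\rmd P_j})^2/|S|\ge e^{-r}/|S|$. Revealing the cell containing $\iota$ can only decrease the expected conditional variance. Hence, if $f$ sums to zero on every cell,
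\[
\calE(f)\ge\frac1{2n}\sum_S\sum_{i,j\in S}A^S_{ij}(f_i-f_j)^2\ge e^{-r}\,\bE f^2.
\]
Such $f$ form a subspace of codimension at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
It suffices to prove the second bound. Fix $P_1,\dots,P_m\in\calP$ with $m\le n$, and let $H=\sfH(A)\le m-1$. By Theorem~\ref{thm:main}, we only need to bound $\sfV(A)$. If $H\le\frac12$, then $\sfV(A)\le\sfL(A)\le2H$.

Otherwise, let $j=\lfloor H\rfloor+1\le\min\{2H,m,k_\star\}$. The choice $T=\frac jmI$ gives
\[
\sfV(A)\le j+\sum_{k=1}^{m-1}\log\frac1{1-x_k},\qquad x_k=\Big(1-\frac jm\Big)\lambda_{k+1}^2.
\]
For $k\le j$, Lemma~\ref{lem:gap} shows that $1-x_k\ge\max\{e^{-\sfD_k(\calP)},k/n\}$. For $k>j$, we use $x_k\le H/k<j/k$. The terms with $j<k\le2j$ then contribute at most $\log\binom{2j}j\le2j$. Each term with $k>2j$ is at most $2x_k$, so these contribute at most $2H$ in total.
\end{proof}

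\subsection{Beyond diameters via spanning trees}
Lemma~\ref{lem:gap} treats the eigenvalues one at a time. To bound their product directly, we compare $\calE$ with a graph Laplacian. For a function $F$ on the vertices of a connected graph, let $b(y)$ be the number of components of the subgraph induced by $\{F\le y\}$, and define the \emph{total persistence}
\[
\Pers(F)=\int_\bR(b(y)-1)_+\,\rmd y.
\]
In the applications, $F$ is the negative log-density of $\overline P$ on a grid, and $\Pers(F)$ adds up the depths of its wells.

\begin{lemma}\label{lem:tree}
Consider a connected graph with $N$ vertices and maximum degree at most $6$, functions $F$ and $\kappa\ge0$ on its vertices, and linear functionals $g_v=g_v(f)$ indexed by its vertices. Put $\rho_v=e^{-F(v)}$, and $W_{uv}=\min\{\rho_u,\rho_v\}e^{-\kappa(u)-\kappa(v)}$ for each edge $uv$. Suppose that for some $C_0\ge1$ and all $f$,
\[
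{\rm(i)}\ \ \bE f^2\le C_0\Big(\sum_v\rho_vg_v^2+\calE(f)\Big),\qquad {\rm(ii)}\ \ \sum_{uv}W_{uv}(g_u-g_v)^2\le C_0\,\calE(f).
\]
Then
\[
\sfL(A)\le\Pers(F)+6\sum_v\kappa(v)+N\log(13C_0^2)+C_0\sfH(A).
\]
If the graph is a path, then $\Pers(F)$ is at most the total ascent, and at most the total descent, of $F$ along it.
\end{lemma}
\begin{proof}
Let $0=\nu_1<\nu_2\le\dots\le\nu_N\le12$ be the eigenvalues of the form $\sum W_{uv}(g_u-g_v)^2$ on $\bR^N$ relative to $\sum\rho_vg_v^2$. Let $2\le a\le N$. If $g(f)$ is $\rho$-orthogonal to the first $a-1$ eigenvectors, then (i) and (ii) give $\bE f^2\le13C_0^2\calE(f)/\nu_a$. Hence $1-\lambda_a\ge\nu_a/(13C_0^2)$ when $a\le n$. For $a>N$, the subspace $\{g(f)=0\}$ gives $1-\lambda_a\ge1/C_0$, and so $-\log(1-\lambda_a^2)\le C_0\lambda_a^2$. Therefore
\[
\sfL(A)\le-\sum_{a=2}^N\log\nu_a+N\log(13C_0^2)+C_0\sfH(A).
\]

By the weighted matrix-tree theorem, every spanning tree $\mathcal T$ satisfies
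\[
\prod_{a=2}^N\nu_a\ge\frac{\max_v\rho_v}{\prod_v\rho_v}\prod_{uv\in\mathcal T}W_{uv}.
\]
Choose a minimum spanning tree for the weights $\max\{F(u),F(v)\}$. By Kruskal's algorithm, $b(y)$ is the number of vertices with $F\le y$ minus the number of tree edges of weight at most $y$. Integrating over $y$ gives
\[
\Pers(F)=\sum_{uv\in\mathcal T}\max\{F(u),F(v)\}-\sum_vF(v)+\min_vF(v),
\]
which proves the bound on $\sfL(A)$. On a path, the right side equals the total descent minus $F(\text{first vertex})-\min F$. Reversing the path gives the statement for the ascent.
\end{proof}

\section{Discussion}\label{sec:disc}
Theorem~\ref{thm:main} determines $\log(1+\chi^2)$ up to constant factors in all cases, and up to a factor $1+o(1)$ whenever $\sfH(A)=o(\sfV(A))$. We end with two questions that it leaves open.

\paragraph{The error term} The order $\sfH(A)$ of the error cannot be reduced for this formula. For $A=I$, we have $\log R(A)=n-O(\log n)$, while $\sfV(A)\le n$ and $\sfH(A)=n-1$. We have not optimized the constant in front of it. Our methods also do not identify the leading constants in parts 1 and 2 of Corollary~\ref{cor:ex}, where the error term is of the same order as the answer.

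\paragraph{Kullback--Leibler divergence} The regret bounds for compound decisions in \cite{LH25} use $\log(1+\chi^2)$ as an upper bound on the Kullback--Leibler divergence. Our lower bounds concern only the former. An instance-wise characterization of the latter would show how much is lost in that step.

\appendix
\section{Deferred proofs}
\subsection{Proof of Proposition~\ref{prop:opt}}
Let $\varepsilon_k=e^{-d_k/2}$, $P_0=\delta_0$, and $P_k=\varepsilon_k\delta_0+(1-\varepsilon_k)\delta_k$ for $k\in[m]$. An alphabet of size $m+1$ forces $\Capa\le m$ \cite[Lemma A.2]{LH25}. Any two of $P_0,P_k,\dots,P_m$ have $D_{1/2}\le d_k$. Placing $P_1,\dots,P_{k-1}$ in singleton parts therefore shows that $\sfD_k(\calP)\le d_k$.

Now use each of $P_1,\dots,P_m$ once and $P_0$ exactly $r$ times. With $a=(\varepsilon_1,\dots,\varepsilon_m,1,\dots,1)$,
\[
A=\diag(1-\varepsilon_1,\dots,1-\varepsilon_m,0,\dots,0)+\frac{aa^\top}{\one^\top a}.
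\]
As $r\to\infty$, the last term differs by $o(1)$ in operator norm from the projector onto the indicator vector of the last $r$ coordinates. So $\lambda_{k+1}\to1-\varepsilon_k$ for $k\in[m]$, and $\sfL(\calP)\ge\sum_k\log\frac1{2\varepsilon_k}\ge\frac14\sum_kd_k$. The claim follows from \eqref{eq:LHlower}. \qed

\subsection{Proof of Corollary~\ref{cor:ex}}
We use the following estimates from \cite[Appendix A.1]{LH25}. The normal variance family has $\Capa=O(M)$. The normal mean family in dimension $d$ has $\Capa=O_d(\mu^d)$ and $\sfD_k(\calP)=O_d(\mu^2k^{-2/d})$.

The lower bounds in parts 1 and 2 are in \cite[Corollary 1.6]{LH25}. For $d\ge3$, the upper bound follows directly from Theorem~\ref{thm:geo}. For the other dimension-independent upper bounds, Corollary~\ref{cor:class} reduces the task to bounding $\sfL(A)$, which we do with Lemma~\ref{lem:tree}. Let $p_i$ and $\overline p$ be the densities of $P_i$ and $\overline P$, and put
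\[
g(x)=\bE[f|X=x],\qquad \Phi(x)=\overline p(x)\Var(f|X=x)=\min_{t\in\bR}\bE[(f-t)^2p_\iota(x)].
\]
Then $\calE(f)=\int\Phi$.

\paragraph{Normal variance family} Use the path on the integers $|v|\le\lceil M\rceil$, with $\rho_v=e^v\overline p(e^v)$, $g_v=g(e^v)$ and $\kappa=0$. Every $p_i$ decreases on $(0,\infty)$, and hence so does $\Phi$. Consequently $\sum_ve^v\Phi(e^v)\lesssim\calE(f)$.

If $P_i=\calN(0,\sigma^2)$, the vertex $v$ nearest to $\log\sigma$ has $e^vp_i(e^v)\ge c$. Thus
\[
\bE f^2\lesssim\sum_ve^v\,\bE[f^2p_\iota(e^v)]=\sum_v\big(\rho_vg_v^2+e^v\Phi(e^v)\big),
\]
which gives (i). Monotonicity also gives
\[
\overline p(e^{v+1})(g_{v+1}-g_v)^2\le\bE[(f-g_v)^2p_\iota(e^{v+1})]\le\Phi(e^v).
\]
Multiplying by $e^{v+1}$ and summing proves (ii). Finally, $\rho_{v+1}\le e\rho_v$, so $F$ descends by at most $1$ at each step. Hence $\Pers(F)\le2\lceil M\rceil$, and $\sfL(A)=O(M)$.

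\paragraph{Normal mean family: reduction to persistence} Let $d\in\{1,2\}$ and $L=\lceil\mu\rceil$, and take the vertex set $\mathbb Z^d\cap[-L,L]^d$. For $d=1$ we use the path. For $d=2$ we use the triangulation with edge directions $e_1,e_2,e_1+e_2$.

Write $\theta$ for the mean of $P_\iota$. The function $\psi(x)=\log\bE e^{x\cdot\theta-\|\theta\|^2/2}$ is convex and $\mu$-Lipschitz, and
\[
F(x):=-\log\overline p(x)=\tfrac12\|x\|^2-\psi(x)+\tfrac d2\log(2\pi).
\]
Define
\[
\kappa(v)=2\sum_{j=1}^d\big(\psi(v+7e_j)+\psi(v-7e_j)-2\psi(v)\big)\ge0.
\]
The $j$-th summand telescopes to $O(\mu)$ along each grid line in direction $e_j$, so $\sum_v\kappa(v)=O(\mu^d)$. The function $\psi_v(x)=\psi(x)-\psi(v)-\nabla\psi(v)\cdot(x-v)$ is convex and nonnegative. Its maximum over an $\ell_1$ ball is attained at an extreme point, whence
\begin{equation}\label{eq:breg}
0\le\psi_v(x)\le\kappa(v)/2\qquad\text{if }\|x-v\|_1\le7.
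\end{equation}

Let $Q_v$ be the half-open unit cube centered at $v$, and let $\calE_v=\int_{Q_v}\Phi$, so that $\sum_v\calE_v\le\calE(f)$. The set $R_v=\{x\in Q_v:\nabla F(v)\cdot(x-v)\le0\}$ has volume at least $\frac12$. Since $\nabla^2F\preceq I$, we have $\overline p\ge\rho_v/2$ on $R_v$. Define $g_v$ as the Lebesgue average of $g$ over $R_v$.

If $\theta,x\in Q_v$, then $p_\iota(x)\ge c$. Hence $\bP(\theta\in Q_v)\lesssim\rho_v$, and $\bE[(f-g(x))^2;\theta\in Q_v]\lesssim\Phi(x)$ for $x\in Q_v$. Averaging over $x\in R_v$ gives $\bE[(f-g_v)^2;\theta\in Q_v]\lesssim\calE_v$. Summing over $v$ proves (i).

For (ii), let $uv$ be an edge, $x\in R_v$ and $x'\in R_u$. Let $\pi_x$ be the posterior of $\iota$ given $X=x$. By Cauchy--Schwarz,
\[
(g(x')-g(x))^2\le\Var(f|X=x)\sum_i\frac{\pi_{x'}(i)^2}{\pi_x(i)}=\Var(f|X=x)\,e^{\psi(2x'-x)+\psi(x)-2\psi(x')}.
\]
The exponent is unchanged when $\psi$ is replaced by $\psi_v$, so it is at most $\kappa(v)$ by \eqref{eq:breg}. Averaging over $x$ and $x'$ gives $\rho_ve^{-\kappa(v)}(g_u-g_v)^2\le4\calE_v$, which proves (ii). Lemma~\ref{lem:tree} now yields
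\begin{equation}\label{eq:red}
\sfL(A)\le\Pers(F)+O(\mu^d).
\end{equation}

\paragraph{Dimension one} Here $F'(-L)\le0\le F'(L)$ and $F''\le1$. On each maximal interval $(a,b)\subseteq(-L,L)$ where $F'>0$, we have $F'(a)=0$, and so $F'(x)\le x-a$. Thus the total ascent of $F$ on $[-L,L]$ is at most half the squared length of $\{F'>0\}\cap[-L,L]$. Similarly, the total descent is at most half the squared length of $\{F'<0\}\cap[-L,L]$. One of these lengths is at most $L$. Hence $\Pers(F)\le L^2/2$, and \eqref{eq:red} gives $\sfL(\calP)\le\mu^2/2+O(\mu)$.

For the converse, note that for $i\ne j$,
\begin{equation}\label{eq:offdiag}
A_{ij}\le\int\frac{p_ip_j}{p_i+p_j}\le\frac12\int\sqrt{p_ip_j}=\frac12e^{-(\theta_i-\theta_j)^2/8}.
\end{equation}
The two means $\pm\mu$ therefore give $1-\lambda_2=2A_{12}\le e^{-\mu^2/2}$, so $\sfL(\calP)\ge\mu^2/2-\log2$. Corollary~\ref{cor:class} yields $\log(1+\chi^2(\calP))=\mu^2/4+O(\mu)$.

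\paragraph{Dimension two} By \eqref{eq:red}, it suffices to show that $\Pers(F)=O(\mu^2)$. Let $\widehat F$ be the piecewise linear interpolation of $F$ on the triangulated square, and let $y$ not be a vertex value. The components of $\{\widehat F\le y\}$ correspond to those of the induced subgraph. The level set $\{\widehat F=y\}$ is a disjoint union of simple closed polygons and arcs ending on the boundary of the square. Each such curve borders exactly one component of $\{\widehat F\le y\}$, so $(b(y)-1)_+$ is at most the number of curves.

The number of arcs, integrated over $y$, is half the total variation of $\widehat F$ along the boundary. This is $O(\mu^2)$, because $\|\nabla F\|=O(\mu)$ on the square.

Each closed polygon has total absolute turning at least $2\pi$, and it turns only on interior edges. Let $uv$ be such an edge with $F(u)\ne F(v)$, and let $u',v'$ be the opposite vertices of its two triangles, so that $u'+v'=u+v$. The gradients of $\widehat F$ on these triangles have a common tangential component $t\ne0$. Their normal components satisfy
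\[
|n_1-n_2|\lesssim|F(u')+F(v')-F(u)-F(v)|\lesssim1+\kappa(v),
\]
by \eqref{eq:breg}. A level curve crossing $uv$ turns by $|\arctan(n_1/t)-\arctan(n_2/t)|\le|n_1-n_2|/|t|$. The levels that cross $uv$ form an interval of length $|t|\,\|u-v\|$. The number of closed polygons, integrated over $y$, is therefore $O(\sum_v(1+\kappa(v)))=O(\mu^2)$.

\paragraph{Finite $n$} Let $d=1$ and $\ell=\log(e+n/\mu)$. The upper bound $O(\mu^2)$ was shown above, and the bound $n$ follows from $R(A)\le n^n/n!$. It remains to prove the bound $O(\mu\sqrt\ell)$ when $\sqrt\ell\le\mu\le n$. With $k_0=\lceil\mu/\sqrt\ell\rceil$, Theorem~\ref{thm:geo} gives
\[
\log(1+\chi^2(\calP,n))\lesssim k_0\log\frac{en}{k_0}+\sum_{k>k_0}\frac{\mu^2}{k^2}+\mu\lesssim\mu\sqrt\ell.
\]

For the lower bound, take $m\le n$ distributions whose overlap matrix has $1-\lambda_a\le e^{-u}$ for all $2\le a\le m$, where $u\ge\frac12$. Repeat each of them $r=\lfloor n/m\rfloor$ times. The resulting overlap matrix $A$ has the same nonzero eigenvalues, and $(B^2)_{ii}\le1/r$.

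Let $S=(I-(1-\frac1r)B^2)^{-1}\preceq rI$. Then $(BSB)_{ii}\le1$ and $S(I-B^2)\preceq I$. Apply the inequality $-\log\det Y\ge\log\det S+\Tr(I-SY)$ to $Y=I-B^2+BTB$, for any diagonal $T\succeq0$. This gives
\[
\sfV(A)\ge\log\det S\ge(m-1)\big(\min\{u,\log r\}-\log3\big).
\]
Also $\sfV(A)\ge\sfH(A)\gtrsim m-1$. By Theorem~\ref{thm:main},
\begin{equation}\label{eq:rep}
\log(1+\chi^2(\calP,n))\gtrsim(m-1)\big(1+\min\{u,\log r\}\big).
\end{equation}

If $\mu<3\sqrt\ell$, use the means $\pm\mu$, for which $u=\mu^2/2$. Then $1+\log r\gtrsim\ell\gtrsim\mu^2$, and \eqref{eq:rep} gives $\Omega(\mu^2)$.

Otherwise, use $m=\min\{n,1+\lfloor\mu/(3\sqrt\ell)\rfloor\}\ge2$ means with spacing $6\sqrt\ell$. By \eqref{eq:offdiag} and Gershgorin's theorem, $1-\lambda_a\le2\sum_{j\ge1}e^{-9\ell j^2/2}\le e^{-\ell}$, so we may take $u=\ell$. Since $m\le\mu$, we again have $1+\log r\gtrsim\ell$. Now \eqref{eq:rep} gives $\Omega((m-1)\ell)=\Omega(\min\{n,\mu\sqrt\ell\})$. \qed

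\end{document}
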